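\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\C{{\mathbf{C}}}
\def\P{{\mathbf{P}}}
\def\N{{\mathfrak{N}}}
\def\n{{\mathfrak{n}}}
\def\db{{\overline{\partial}}}
\def\Re{{\mathrm{Re}\,}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Normal holomorphic maps from $\C$ to a projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The Ostrowski--Eremenko description of normal curves $\C^*\to\P^n$ is
extended to all normal (Brody) curves $\C\to\P^n$, with a two-sided
estimate independent of $n$. For every $m\leq n$ we also determine which
$m$ entire functions can be coordinates of such a curve. This
characterizes the zero divisors of Yosida functions, and disproves the
second main theorem for Brody curves conjectured by da Costa and Duval.
\end{abstract}

Consider entire functions $g_0,\ldots,g_n$ which never vanish
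simultaneously. The vector $F=(g_0,\ldots,g_n)$ represents a holomorphic
curve $f:\C\to\P^n$. We put $u=\log\|F\|$, where the norm is Euclidean.
The derivative of $f$ in the Fubini--Study metric has length
$$f^\#=\|F\|^{-2}\Bigl(\sum_{i<j}|g_i'g_j-g_ig_j'|^2\Bigr)^{1/2},
\quad\mbox{and}\quad \Delta u=2(f^\#)^2.$$
The curve is {\em normal} if $f^\#$ is bounded. Such curves are also called
Brody curves, or Yosida functions when $n=1$. Composition with $e^z$
identifies normal curves in $\C^*$, taken with the metric $|dz|/|z|$, with
the $2\pi i$-periodic normal curves in $\C$.

A normal curve has order at most two. So, discarding the coordinates which
vanish identically, we can choose $F$ with
\begin{equation}\label{co}
g_j(z)=z^{m_j}e^{P_j(z)}\prod_k\Bigl(1-\frac{z}{z_{j,k}}\Bigr)
\exp\Bigl(\frac{z}{z_{j,k}}+\frac{z^2}{2z_{j,k}^2}\Bigr),
\quad\deg P_j\leq 2.
\end{equation}

Ostrowski \cite{O} found which zeros and constants correspond to normal
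functions in $\C^*$, and Eremenko \cite{E} did this for curves
$\C^*\to\P^n$. In the plane, Favorov \cite{F} described the Yosida functions
whose translates have no constant limits, and gave sufficient conditions
for a somewhat larger class. We know of no description of all normal curves
in $\C$, even for $n=1$.

This paper gives such a description when any number of the coordinates is
prescribed. Theorem~\ref{t1} deals with all $n+1$ coordinates, and its
proof also gives the theorem of \cite{E} with constants independent of $n$.
Theorem~\ref{t2} deals with $n$ or fewer coordinates. We finish with an
application to value distribution, Theorem~\ref{t3}.

We write $D(z,r)$ for an open disc, $M_r\phi(z)$ for the mean of $\phi$ over
its boundary, and $dA$ for the area element. If $\phi$ is subharmonic, with
Riesz measure $\mu=\Delta\phi/2\pi$, then Jensen's formula reads
$$M_R\phi(z)-M_r\phi(z)=\int_r^R\mu(D(z,t))\frac{dt}{t}.$$

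\begin{lemma}\label{l1}
a) If $a=M_Ru(z)-u(z)$, then $f^\#(z)\leq R^{-1}\sqrt{e^{2a}-1}$.

\noindent
b) If $f^\#\leq K$ in $\C$, then $M_Ru-u\leq K^2R^2/2$. Moreover, for
$0<\epsilon<1$, the sum of $|g_j(z)|^2$ over those $g_j$ which have a zero
in $D(z,\epsilon/K)$ is at most $e\epsilon^2\|F(z)\|^2$.
\end{lemma}

{\em Proof.} Let $\Re H$ be the Poisson integral of $u$ in $D(z,R)$, with
$H$ holomorphic, and let $\Phi=Fe^{-H}$. Then $\|\Phi\|\leq 1$ and
$\|\Phi(z)\|=e^{-a}$. Parseval's identity gives
$\|\Phi(z)\|^2+R^2\|\Phi'(z)\|^2\leq 1$, and a) follows because
$f^\#\leq\|\Phi'\|/\|\Phi\|$.

The first claim of b) follows from Jensen's formula. For the second, take
$R=1/K$, so that $\|\Phi(z)\|^2\geq 1/e$. If $\Phi_j$ has a zero in
$D(z,\epsilon R)$, division by a Blaschke factor shows that
$|\Phi_j(z)|\leq\epsilon\|\Phi_j\|_{H^2}$. It remains to note that
$\sum_j\|\Phi_j\|^2_{H^2}\leq 1$.
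\vspace{.1in}

Put $N_j(z,r)=M_r\log|g_j|(z)$. In terms of the parameters in (\ref{co}),
\begin{align*}
N_j(z,r)={}&\Re P_j(z)+m_j\log\max\{|z|,r\}\\
&+\sum_k\left(\log\frac{\max\{|z-z_{j,k}|,r\}}{|z_{j,k}|}
+\Re\Bigl(\frac{z}{z_{j,k}}+\frac{z^2}{2z_{j,k}^2}\Bigr)\right).
\end{align*}
For a set $J$ of indices we define
$$\N_J(z,r)=\frac12\log\sum_{j\in J}e^{2N_j(z,r)},\qquad
\N_\emptyset=-\infty,$$
and we omit $J$ when it consists of all indices. The function
$\log\sum e^{2x_j}$ is increasing and convex, so
\begin{equation}\label{sand}
u(z)\leq\N(z,r)\leq M_ru(z).
\end{equation}

Fix $r>0$. The {\em first condition} bounds the deviation of $\N$ from a
harmonic function:
\vspace{.1in}

{\em There is $a\geq 0$ such that for all $z$}
\begin{equation}\label{first}
M_{2r}\N(\cdot,r)(z)-\N(z,r)\leq a.
\end{equation}

The {\em second condition} keeps the zeros of the dominating coordinates
apart:
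\vspace{.1in}

{\em There are $b\geq0$ and $\delta\in(0,1]$ such that for all $z$
\begin{equation}\label{second}
\N(z,r)\leq\N_J(z,r)+b,
\end{equation}
where $J$ is the set of $j$ for which $g_j$ has no zeros in
$D(z,\delta r)$.}

\begin{theorem}\label{t1}
A curve $f:\C\to\P^n$ is normal if and only if (\ref{first}) and
(\ref{second}) hold. These conditions imply
\begin{equation}\label{bound}
f^\#\leq\frac{1}{2r}\Bigl(\frac{2}{\delta}\Bigr)^{(a+b)/\log 2}.
\end{equation}
If $f$ is normal and non-constant, and $\rho$ is the supremum of those $r$
for which the conditions hold with $a=b=\delta=1$, then
$$\frac{1}{2\rho}\leq\sup f^\#\leq\frac{4}{\rho}.$$
\end{theorem}

{\em Proof.} Assume both conditions, and put $\kappa=\log_2(1/\delta)$.
If $j\in J$ and $g_j$ has $p$ zeros in $D(z,r)$, then
$$N_j(z,r)-\log|g_j(z)|\leq p\log(1/\delta),\qquad
p\log 2\leq N_j(z,2r)-N_j(z,r).$$
Hence $(1+\kappa)N_j(z,r)\leq\log|g_j(z)|+\kappa N_j(z,2r)$, and by
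H\"older's inequality
$$(1+\kappa)\N_J(z,r)\leq u(z)+\kappa\N(z,2r).$$
By (\ref{sand}) and (\ref{first}), $\N(z,2r)\leq M_{2r}u(z)\leq\N(z,r)+a$.
So (\ref{second}) gives $u(z)\geq\N(z,r)-(1+\kappa)b-\kappa a$. Therefore
$M_{2r}u-u\leq(1+\kappa)(a+b)$, and Lemma~\ref{l1}a) yields (\ref{bound}).
In particular $\sup f^\#\leq e^2/(2\rho)$.

Now let $f^\#\leq K$. By (\ref{sand}) and Lemma~\ref{l1}b), condition
(\ref{first}) holds with $a=5K^2r^2/2$. If $K\delta r\leq1/2$, the same lemma
gives
$$\N_J(z,r)\geq u(z)+\tfrac12\log(1-e/4)\geq\N(z,r)-K^2r^2/2-0.6,$$
which is (\ref{second}). For $r=1/(2K)$ we can thus take $a=b=\delta=1$.
This proves the theorem.
\vspace{.1in}

Next we prescribe only a part of the coordinates. Let $G=(g_1,\ldots,g_m)$,
$m\leq n$, consist of entire functions, not all identically zero. They may
have common zeros. A {\em completion} of $G$ in $\P^n$ is a curve whose
representation $F$, without common zeros, consists of $G$ and $n+1-m$ other
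entire functions. Let $\mu$ be the Riesz measure of $v=\log\|G\|$. For $m=1$
this is the counting measure of the zeros of $g_1$. Here is the
{\em third condition}:
\vspace{.1in}

{\em There are $L>0$ and a function $\ell\geq1/L$ on $\C$, with
$|\ell(z)-\ell(z')|\leq|z-z'|/2$, such that for all $z$}
\begin{equation}\label{third}
\mu\bigl(D(z,\ell(z))\bigr)\leq L\,\ell(z).
\end{equation}

\begin{theorem}\label{t2}
a) For $m=n$, a normal completion of $G$ exists if and only if
(\ref{third}) holds. More precisely, a completion with $f^\#\leq K$, $K>0$,
gives (\ref{third}) with $L=12K$, and (\ref{third}) gives a completion with
$f^\#\leq C(n)L$.

\noindent
b) For $m<n$, a normal completion exists if and only if
$\mu(D(0,t))=O(t^2)$ as $t\to\infty$.
\end{theorem}

Taking $m=1$ we obtain the following description.
{\em A positive divisor $\mu$ is the zero divisor of a Yosida function if and
only if it satisfies (\ref{third}). For $n\geq2$, it is the preimage of a
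hyperplane under a normal curve in $\P^n$ if and only if
$\mu(D(0,t))=O(t^2)$.}

For example, $\ell=1+|z|/2$ shows that every divisor with $\mu(D(0,t))=O(t)$
belongs to a Yosida function. A lattice with positive multiplicities does so
exactly when the multiplicities are bounded, since in this case
(\ref{third}) forces $\ell$ to be bounded.
\vspace{.1in}

{\em Proof of necessity in a).} We use Hopf's lemma as in \cite{E2,CD}.
Rescaling, we assume that $f^\#\leq1$. Let $E=\{|g_0|\leq\|G\|\}$. If $E$ is
empty, then $G/g_0$ is constant and $\mu=0$. Otherwise let $d=d(z)$ be the
distance from $z$ to $E$, and put $\ell=\max\{d/2,1/8\}$.

Suppose that $d\geq1/4$, and let $\xi\in E$ be a point nearest to $z$. The
function $p=-\log\|G/g_0\|$ is positive and superharmonic in $D(z,d)$. Also
$p(\xi)=0$, and $|\nabla p(\xi)|\leq\|(G/g_0)'(\xi)\|\leq 2f^\#(\xi)\leq2$.
Now $p$ majorizes the Green potential in $D(z,d)$ of the restriction of
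$\mu$ to $D(z,d/2)$. The inner normal derivative of this potential at $\xi$
is at least $\mu(D(z,d/2))/(3d)$. So $\mu(D(z,\ell))\leq12\ell$.

If $d<1/4$, then on $D(z,1/8)$ the distance from $f$ to $(1:0:\ldots:0)$ is
at least $\pi/4-3/8$, so $\|G\|\geq\|F\|/3$. Hence
$\Delta v\leq2(f^\#)^2\|F\|^4/\|G\|^4\leq162$ in this disc, and
$\mu(D(z,\ell))\leq81/64<12\ell$.
\vspace{.1in}

Sufficiency in a) requires three lemmas. Replacing $G(z)$ by $G(z/(100L))$,
we may assume that
\begin{equation}\label{norm}
\ell\geq100,\qquad \mu\bigl(D(z,\ell(z))\bigr)\leq\ell(z).
\end{equation}
Until the end of the proof of a), the letters $C$ and $c$ denote positive
constants depending at most on $n$.

We first find the region where $g_0$ will dominate. A {\em square} is a
closed unit square of the integer lattice. A {\em polygon} is a simply
connected domain which is the interior of a finite union of squares. Its
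boundary consists of unit {\em edges}. For a polygon $P$, let $w_P$ be the
Green potential in $P$ of $\mu|_P$, extended by zero. Then
$\Delta w_P=2\pi(\nu_P-\mu|_P)$, where $\nu_P$ is the balayage of $\mu|_P$
onto $\partial P$. We call $P$ {\em saturated} if $\nu_P\geq30\,ds$ on the
middle third of each of its edges.

The next lemma is a discrete variant of Beurling's method of maximal
subsolutions for free boundary problems \cite{B}.

\begin{lemma}\label{l2}
Under (\ref{norm}), there is a union $\Omega$, possibly empty, of disjoint
saturated polygons $P$ such that $w=\sum w_P$ satisfies
\begin{equation}\label{collar}
\mu(S)+\int_Sw\,dA\leq C
\end{equation}
for every square $S$ whose distance from $\C\setminus\Omega$ is less than $10$.
\end{lemma}

{\em Proof.} Call $P$ {\em admissible} if it is saturated and
$P\subset D(z,\ell(z))$ for some $z\in P$. Each edge then carries mass at
least $10$, so the perimeter of $P$ is at most $\mu(P)/10\leq\ell(z)/10$.
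Thus the diameter is at most $\ell(z)/20$, and the Lipschitz condition gives
\begin{equation}\label{diam}
\mathrm{diam}\,P\leq\ell(z')/10\quad\mbox{for every}\quad z'\in P.
\end{equation}

For intersecting polygons $P,P'$, let $P\vee P'$ be the interior of the set
obtained by filling in the holes of $\overline{P\cup P'}$. This is a polygon
in the convex hull of $\overline{P\cup P'}$, and each of its edges is an edge
of $P$ or of $P'$. When a polygon is enlarged, $w_P$ increases, and so does
$\nu_P$ on the edges which remain on the boundary. Together with
(\ref{diam}), this shows that $P\vee P'$ is admissible if $P$ and $P'$ are.
By (\ref{diam}), only finitely many admissible polygons contain a given
point. So every admissible polygon lies in a maximal one, and the maximal
ones are disjoint. Let $\Omega$ be their union.

Let $S^*$ be the open square of side $21$ concentric with $S$. By the weak
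Harnack inequality and Hopf's lemma, a positive superharmonic function $y$ in
$S^*$ has lower inner normal derivative at least $c\int_Sy\,dA$ on the middle
thirds of the edges of $S^*$. Apply this to the Green function of a polygon
$P\supset S^*$, and integrate with respect to $\mu$. We obtain an absolute
constant $\lambda$ with this property: if $\int_Sw_P\,dA\geq\lambda$, then
$\nu_P\geq30\,ds$ on the middle third of each common edge of $P$ and $S^*$.

Since $\int_Sw_{S^*}dA\geq c\mu(S)$, the inequality $\mu(S)\geq\lambda/c$
makes $S^*$ admissible, and then $S^*\subset\Omega$. If
$\int_Sw\,dA\geq\lambda$, then $S\subset\overline P$ for a maximal $P$. The
polygon $P\vee S^*$ is saturated by the choice of $\lambda$, and it is
admissible by (\ref{diam}) and $\ell\geq100$. So it equals $P$, and again
$S^*\subset\Omega$. But $S^*\not\subset\Omega$ for the squares in the
statement. This proves the lemma.
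\vspace{.1in}

Put $\nu=\sum\nu_P$. The function $\psi=v+w$ is subharmonic, with Riesz
measure $\mu|_{\C\setminus\Omega}+\nu$, and it is harmonic in $\Omega$. Its
Riesz mass in every unit disc is at most $C$. Indeed, near
$\C\setminus\Omega$ this follows from (\ref{collar}) by applying
$\Delta\psi=2\pi\mu+\Delta w$ to a test function.

Fix a smooth radial function $\sigma\geq0$ with integral $1$, supported in the
unit disc, and put
$$U=\psi*\sigma,\qquad W=w*\sigma.$$
Then $v\leq\psi\leq U$. The Riesz decomposition of $\psi$ in $D(z_0,4)$
provides, for every $z_0$, a holomorphic function $H$ such that
\begin{equation}\label{local}
0\leq\Re H-U\leq C,\qquad|\nabla(\Re H-U)|\leq C\qquad\mbox{in }D(z_0,2).
\end{equation}
By Lemma~\ref{l1}a), it is now enough to find an entire function $g_0$ with
\begin{equation}\label{goal}
ce^U\leq|g_0|+\|G\|\leq Ce^U.
\end{equation}
We begin with the set where $W$ is large.

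\begin{lemma}\label{l3}
There are an entire function $g$ and an absolute constant $C_1$ such that
$|g|\leq Ce^U$ in $\C$, and $|g|\geq e^U/2$ on the set $\{W>C_1\}$.
\end{lemma}

{\em Proof.} Each component $P$ of $\Omega$ is simply connected, so
$\psi=\Re H_P$ in $P$, with $H_P$ holomorphic. Choose
$\chi_P\in C_0^\infty(P)$ with $0\leq\chi_P\leq1$ and $|\nabla\chi_P|\leq C$,
equal to $1$ at distance at least $1$ from $\partial P$. Put
$\Theta=\sum\chi_Pe^{H_P}$. We can write
$\db\Theta=\sum_\gamma\omega_\gamma$, where $\gamma$ runs over the edges of
the components, $|\omega_\gamma|\leq Ce^\psi$, and $\omega_\gamma=0$ outside
$D(\xi_\gamma,2)$. Here $\xi_\gamma$ is the midpoint of $\gamma$.

There is an absolute constant $\theta\in(0,1/2]$ such that
\begin{equation}\label{exp}
\int_{D(\xi_\gamma,2)}e^{2\theta w}dA\leq C.
\end{equation}
To see this, let $p$ be the Green potential of $\mu$ in $D(\xi_\gamma,4)$.
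Then $w-p$ is subharmonic and does not exceed $w$, so $w-p\leq C$ in
$D(\xi_\gamma,2)$ by (\ref{collar}). Again by (\ref{collar}), we can choose
$\theta$ with $2\theta\mu(D(\xi_\gamma,4))\leq1$ for all $\gamma$. Jensen's
inequality then bounds $e^{2\theta p}$ by an average of the functions
$8/|z-\zeta|$, and (\ref{exp}) follows.

The weight $\phi=\psi-\theta w=(1-\theta)\psi+\theta v$ is subharmonic. Its
Riesz measure is at least $15\,ds$ on the middle third $\gamma'$ of $\gamma$.
So $\phi-p_\gamma$ is subharmonic, where
$$p_\gamma(z)=15\int_{\gamma'}\log|z-\zeta|\,|d\zeta|
=5\log(1+|z-\xi_\gamma|)+O(1).$$
H\"ormander's theorem \cite[Theorem 4.4.2]{H} says that for a subharmonic
$\varphi$ and a point $\xi$, the equation $\db s=\omega$ has a solution with
$$\int|s|^2e^{-\varphi}(1+|z-\xi|^2)^{-2}dA\leq\int|\omega|^2e^{-\varphi}dA,$$
if the right side is finite. With $\varphi=2\phi-2p_\gamma$ and (\ref{exp}),
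it gives solutions of $\db s_\gamma=\omega_\gamma$ satisfying
$$\int|s_\gamma|^2e^{-2\phi}(1+|z-\xi_\gamma|)^6dA\leq C.$$
We have $\sum_\gamma(1+|z-\xi_\gamma|)^{-3}\leq C$. Therefore
$s=\sum s_\gamma$ converges in $L^2_{\mathrm{loc}}$, the function
$g=\Theta-s$ is entire, and
\begin{equation}\label{L2}
\int_{D(z,1)}|s|^2e^{-2\phi}dA\leq C\quad\mbox{for all }z.
\end{equation}

For $h$ holomorphic in $D(z,2)$ and $\varphi$ locally integrable, the
inequality $\log|h|\leq(\log|h|)*\sigma$ and Jensen's inequality give
\begin{equation}\label{point}
|h(z)|^2\leq Ce^{2(\varphi*\sigma)(z)}\int_{D(z,1)}|h|^2e^{-2\varphi}dA.
\end{equation}
As $|g|e^{-\psi}\leq1+|s|e^{-\phi}$, we obtain $|g|\leq Ce^U$ from
(\ref{L2}) and (\ref{point}) with $\varphi=\psi$. If the distance from $z$ to
$\C\setminus\Omega$ is at least $3$, then $|\Theta(z)|=e^{U(z)}$ and $s$ is
holomorphic in $D(z,2)$. In this case (\ref{point}) with $\varphi=\phi$ gives
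$|s(z)|\leq Ce^{U(z)-\theta W(z)}$. At all other points $W\leq C$, by
(\ref{collar}). So any sufficiently large $C_1$ will do.
\vspace{.1in}

On the rest of the plane, $G$ can be small only on sets of small diameter.
These sets may have positive density, so the Cauchy integrals of the
corresponding corrections need not converge absolutely. We make them cancel
by a choice of signs.

\begin{lemma}\label{l4}
Let $\omega_k:\C\to\C^n$ be measurable, with $\|\omega_k\|\leq1$ and with
disjoint supports of diameter at most $1$. Then there are $\epsilon_k=\pm1$
such that the equation $\db\mathbf{t}=\sum\epsilon_k\omega_k$ has a solution
with $\|\mathbf{t}\|\leq C$.
\end{lemma}

{\em Proof.} By a diagonal argument and weak compactness in $L^\infty$, it
suffices to treat finite families. For a dyadic square $Q$ of side $2^i$,
$i\geq0$, with center $c_Q$, and an integer $p\geq0$, put
$$a_k(Q,p)=2^{-i/2}\int_Q\omega_k(\zeta)
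\Bigl(\frac{\zeta-c_Q}{2^i}\Bigr)^pdA(\zeta).$$
Then $\sum_{Q,p}\|a_k(Q,p)\|\leq\pi\sum_{i,p}2^{-i/2}2^{-p/2}\leq C$. The
theorem of Beck and Fiala \cite{BF} states that finitely many real vectors of
$\ell^1$ norm at most $1$ have a signed sum of $\ell^\infty$ norm at most $2$.
Applying it to the real and imaginary parts of the components, we find signs
with $\|\sum_k\epsilon_ka_k(Q,p)\|\leq C$ for all $Q$ and $p$.

Let $\omega=\sum\epsilon_k\omega_k$, and let $\mathbf{t}=\omega*(\pi z)^{-1}$.
If $|z-c_Q|\geq2^{i+1}$, expansion of the Cauchy kernel gives
$$\left\|\int_Q\frac{\omega(\zeta)}{z-\zeta}\,dA(\zeta)\right\|
\leq C\sum_{p\geq0}\frac{2^{i/2}2^{ip}}{|z-c_Q|^{p+1}}\leq C2^{-i/2}.$$
For fixed $z$, consider the maximal squares $Q$ with $|z-c_Q|\geq2^{i+1}$.
They do not overlap, there are at most $C$ of each size, and they cover the
plane except for a subset of $D(z,3)$. This subset contributes at most $C$,
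because $\|\omega\|\leq1$. Summation over $i$ proves the lemma.
\vspace{.1in}

{\em Proof of sufficiency in a).} Put $X=\{W\leq C_1\}$ and
$q=\|G\|^2e^{-2U}\leq1$. For any $z_0$, take $H$ as in (\ref{local}) and put
$\Phi=Ge^{-H}$. Then $\|\Phi\|\leq1$ and $q=\|\Phi\|^2e^{2(\Re H-U)}$ in
$D(z_0,2)$. It follows that $|\nabla q|\leq C$ in $\C$, and that
$q\geq\|\Phi\|^2$. If $z_0\in X$, then
$$(\log\|\Phi\|*\sigma)(z_0)=U(z_0)-W(z_0)-\Re H(z_0)\geq-C.$$
So the maps $\Phi(z_0+\cdot)$, $z_0\in X$, lie in a fixed compact family of
holomorphic maps, none of which vanishes identically. Hence there is
$\tau=\tau(n)>0$ such that each $z_0\in X$ is the center of a circle of radius
less than $1/2$ on which $q\geq\tau$.

Let $Y_k$ be those components of $\{q<\tau\}$ which meet $X$. Each has
diameter less than $1$. By (\ref{local}), there are holomorphic functions
$E_k$ on $Y_k$ with $e^U\leq|E_k|\leq Ce^U$. Fix a smooth function $\chi$ on
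the real line, with values in $[0,1]$, equal to $1$ up to $\tau/2$ and to $0$
from $2\tau/3$ on. Let $\chi_k=\chi(q)$ on $Y_k$, and $\chi_k=0$ elsewhere.
The vector functions
$$\omega_k=E_k\,\db\chi_k\;\overline{G}/\|G\|^2$$
are bounded by $C$, because $q\geq\tau/2$ on their supports. Take
$\epsilon_k$ and $\mathbf{t}=(t_1,\ldots,t_n)$ from Lemma~\ref{l4}. As in the
usual approach to the corona problem, the function
$$g^*=\sum_k\epsilon_k\chi_kE_k-\sum_{j=1}^ng_jt_j$$
satisfies $\db g^*=0$, so it is entire. The second sum is at most
$C\sqrt{q}\,e^U$ in modulus.

We put $g_0=g+Bg^*$, where $g$ comes from Lemma~\ref{l3}, and the constant $B$
is such that $|g|\leq(B-1)e^U$. The upper estimate in (\ref{goal}) is clear.
Let $q(z)<\tau/2$. If $z\in Y_k$, then $\chi_k(z)=1$, and
$$|g_0(z)|\geq\bigl(1-CB\sqrt{q(z)}\bigr)e^{U(z)}.$$
If $z$ belongs to no $Y_k$, then $z\notin X$, and Lemma~\ref{l3} gives
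$$|g_0(z)|\geq\bigl(1/2-CB\sqrt{q(z)}\bigr)e^{U(z)}.$$
Thus $|g_0|\geq e^U/4$ wherever $q$ is less than a certain constant $c$.
Elsewhere $\|G\|\geq\sqrt{c}\,e^U$. This proves (\ref{goal}), and with it a).
\vspace{.1in}

{\em Proof of b).} For a normal completion, $M_tv(0)\leq M_tu(0)=O(t^2)$ from
above. Necessity follows by Jensen's formula.

Conversely, let $\mu(D(0,t))=O(t^2)$, and put
$$\tilde v(z)=\int v\bigl(z+\zeta\sqrt{1+|z|^2}\bigr)\sigma(\zeta)\,dA(\zeta)
\geq v(z).$$
Fix $z_0$, let $R=\sqrt{1+|z_0|^2}$, and write $v=h-p$ in $D(0,5R)$, where
$h$ is harmonic and $p$ is a Green potential. Then $\int p\,dA=O(R^4)$. Our
averaging preserves $h$, and the second derivatives of its kernel at $z_0$
are $O(R^{-4})$. So $\Delta\tilde v$ is bounded. For a large constant $B$,
the function $\phi=\tilde v+B|z|^2$ therefore majorizes $v$, and $\Delta\phi$
lies between two positive constants.

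For such $\phi$, every sufficiently sparse square lattice is interpolating
for the space of entire functions $g$ with bounded $ge^{-\phi}$; see
\cite{BO} or \cite[Theorem B]{MMO}. So there is such a $g$ with $g=e^\phi$ on
the lattice. Then $\log\|(g,G)\|-\phi$ is bounded above in $\C$ and
non-negative on the lattice. By Jensen's formula at the lattice points,
$\log\|(g,G)\|$ has uniformly bounded Riesz mass in unit discs. This is
(\ref{third}) with $\ell=1$, and a) gives a normal completion of $(g,G)$ in
$\P^{m+1}$. If $n>m+1$, we add zero coordinates. Theorem~\ref{t2} is proved.
\vspace{.1in}

Let us see how the theorem of Eremenko \cite{E} fits in. There $f$ is defined
in $\C^*$, and each $g_j$ is a monomial times a convergent product of factors
$1-z/z_{j,k}$ and $1-z_{j,k}/z$. Let $\n_j(s)$ be the mean of $\log|g_j|$
over $|z|=e^s$. Form $\n_J$ and $\n$ from the $\n_j$ as $\N_J$ and $\N$ were
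formed from the $N_j$. Since $\n_J$ differs from $\max_J\n_j$ by at most
$\frac12\log(n+1)$, the two conditions of \cite{E} can be written as
\begin{equation}\label{per}
\n(s+t)+\n(s-t)-2\n(s)\leq C(1+t^2),\qquad \n(s)\leq\n_J(s)+C.
\end{equation}
In the second one, $s=\log|z|$, and $J$ consists of the indices of the
coordinates without zeros within distance $\delta$ of $z$. These are
(\ref{first}) and (\ref{second}) with small circles replaced by the closed
geodesics of the cylinder.

{\em Conditions (\ref{per}) are equivalent to boundedness of $|z|f^\#(z)$,
with constants independent of $n$ in both directions.}

To prove this we work in the variable $\log z$. Following \cite{E}, put
$k(t)=e^t(1+e^t)^{-2}$. The identity
$\int\log^+(xe^t)k(t)\,dt=\log(1+x)$, applied to each factor, gives
$$\log|g_j|\leq\n_j*k\quad\mbox{for all }j,\qquad
(1+\kappa)\n_j\leq\log|g_j|+\kappa\,\n_j*k\quad\mbox{for }j\in J,$$
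where $\kappa$ depends only on $\delta$. Under (\ref{per}) we have
$\n*k\leq\n+O(1)$. As in the proof of Theorem~\ref{t1}, this gives
$u=\n+O(1)$, and Lemma~\ref{l1}a) applies.

Conversely, let $|z|f^\#\leq K$, and let $\bar u(s)$ be the mean of $u$ over
$|z|=e^s$. Then $\n\leq\bar u$ and $0\leq\bar u''\leq2K^2$. By convexity,
$2\n_j(s+t)\leq\n_j(s)+\n_j(s+2t)$. Integration against $k$ and the
Cauchy--Schwarz inequality give, for any set $J$,
\begin{equation}\label{cs}
\log\sum_{j\in J}|g_j(z)|^2\leq\n_J(s)+\bar u(s)+C,\qquad C=C(K).
\end{equation}
Taking all indices, we get $u\leq\bar u+C$ and, after averaging,
$\bar u\leq\n+C$. The latter implies the first condition in (\ref{per}). The
non-negative function $\bar u+C-u$ has bounded Laplacian and bounded means
over the circles, so it is bounded by Harnack's inequality. The second
condition now follows from (\ref{cs}) and Lemma~\ref{l1}b).
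\vspace{.1in}

We end with an example. Let $T(r)$ be the characteristic of a normal curve in
$\P^n$, and let $N(r,H_j)$ be the counting functions of $q$ hyperplanes in
general position which do not contain the curve. Da Costa and Duval \cite{CD}
conjectured that
\begin{equation}\label{smt}
(q-n+1)T(r)\leq\sum_{j=1}^qN(r,H_j)+O(r);
\end{equation}
see also \cite{E3}. They proved this for $n=1$, and for all $n$ with $o(r^2)$
in place of $O(r)$.

\begin{theorem}\label{t3}
There are a normal curve $\C\to\P^2$ and distinct lines $H_1,H_2$, not
containing it, such that
$$\limsup_{r\to\infty}\frac{T(r)-N(r,H_1)-N(r,H_2)}{r}=+\infty.$$
\end{theorem}

Since $N(r,H)\leq T(r)+O(1)$, adding generic lines shows that (\ref{smt})
fails for $n=2$ and every $q\geq2$. We do not determine the best error term.
\vspace{.1in}

{\em Proof.} For a smooth real function $V$ put
$$I(V,r)=M_r|V|(0)-\frac{1}{2\pi}\int_{|z|<r}|\Delta V|\log\frac{r}{|z|}\,dA.$$
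We claim that for each $k$ there is $V_k\in C_0^\infty(\C^*)$ with
$I(V_k,1)>k$, and with $|\nabla V_k|\leq1$ on the set $\{V_k=0\}$.

For large $\alpha$ and $\beta$, and $z=x+iy$, consider
$$\eta=\frac{y-\frac12\sin\alpha x}{\sqrt{1+\frac14\alpha^2\cos^2\alpha x}},
\qquad Y=\frac{\sinh\beta\eta}{\beta}.$$
The gradient of $\eta$ never vanishes, and $|\nabla Y|=1$ on the curve
$\Gamma=\{\eta=0\}$, which passes through $0$. We have
$\Delta|Y|=(\mathrm{sign}\,\eta)\Delta Y\,dA+2\,ds|_\Gamma$, so by Jensen's
formula
$$\pi I(Y,1)=\int_{\Gamma\cap D(0,1)}\log\frac{1}{|z|}\,ds
-\int_{D(0,1)}\bigl((\mathrm{sign}\,\eta)\Delta Y\bigr)^-
\log\frac{1}{|z|}\,dA.$$
The first integral tends to infinity with $\alpha$. Next,
$$\Delta Y=\beta\sinh(\beta\eta)|\nabla\eta|^2+\cosh(\beta\eta)\Delta\eta.$$
For fixed $\alpha$ and large $\beta$, the negative part in the second integral
is therefore uniformly bounded, and vanishes where $|\eta|>1/\beta$. So this
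integral tends to $0$ as $\beta\to\infty$, and we can achieve $I(Y,1)>k$.
Multiply $Y$ by a standard cutoff function with values in $[0,1]$, equal to
$1$ for $2\epsilon\leq|z|\leq2$, and to $0$ for $|z|\leq\epsilon$ and
$|z|\geq3$. As $Y(0)=0$, this changes $I(Y,1)$ by $O(\epsilon\log(1/\epsilon))$.
The gradient of the product vanishes wherever the cutoff function does. The
claim follows.

Put $V(z)=\sum_kR_kV_k(z/R_k)$. If $R_k$ increases fast enough, the terms have
disjoint supports, the second derivatives of $V$ are at most
$(1+|z|)^{-1/2}$ in modulus, and
\begin{equation}\label{gain}
I(V,r)\geq(k-1)R_k\quad\mbox{for}\quad R_k\leq r\leq R_k+1.
\end{equation}
Indeed, the terms before the $k$-th contribute $O(\log R_k)$ to $I(V,r)$, and
the later ones contribute nothing. Let $u_1$ be a subharmonic function of
finite order with $\Delta u_1=(\Delta V)^-$. Then $u_2=u_1+V$ is also
subharmonic and of finite order. The function
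$u^*=\max\{u_1,u_2\}$ equals $(u_1+u_2+|V|)/2$, and
$\Delta(u_1+u_2)=|\Delta V|$. Hence
\begin{equation}\label{gain2}
M_r(u^*-u_1-u_2)(0)=I(V,r)/2+O(1).
\end{equation}

By Yulmukhametov's theorem \cite{Y}, a subharmonic function of finite order
differs from the logarithm of the modulus of some entire function by
$O(\log|z|)$, as $z\to\infty$ outside a set of discs with finite sum of radii.
Let $g_1,g_2$ approximate $u_1,u_2$ in this way, and put $G=(g_1,g_2)$. Then
$v=u^*+O(\log|z|)$ outside the exceptional discs.

We verify (\ref{third}) with $\ell=(1+|z|)^{1/2}$; only large $|z|$ matter. In
$D(z,3\ell)$, the functions $\Delta u_j$ and the second derivatives of $V$ are
$O(1/\ell)$. So each $u_j$ differs there from a harmonic function by
$O(\ell)$. The same is true of $u^*$. Indeed, either $V$ keeps its sign and
$u^*$ is one of the $u_j$, or $V$ has a zero, at which $|\nabla V|\leq1$, and
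then $V=O(\ell)$ in the whole disc. Take two circles centered at $z$, with
radii in $[\ell,\ell+1]$ and $[2\ell,2\ell+1]$, which avoid the exceptional
discs. Jensen's formula for these circles gives $\mu(D(z,\ell))=O(\ell)$.

By Theorem~\ref{t2}a), $G$ has a normal completion $(g_0,g_1,g_2)$. Let
$H_1,H_2$ be the coordinate lines corresponding to $g_1,g_2$. Then
$T(r)\geq M_rv(0)+O(1)$ and $N(r,H_j)=M_r\log|g_j|(0)+O(1)$. For large $k$,
choose $r\in[R_k,R_k+1]$ so that the circle $|z|=r$ avoids the exceptional
discs. By (\ref{gain}) and (\ref{gain2}),
$$T(r)-N(r,H_1)-N(r,H_2)\geq(k-1)R_k/2-O(\log R_k),$$
which proves the theorem.

\begin{thebibliography}{99}
\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems,
Discrete Appl. Math. 3 (1981), 1--8.
\bibitem{BO} B. Berndtsson and J. Ortega-Cerd\`a, On interpolation and
sampling in Hilbert spaces of analytic functions, J. Reine Angew. Math. 464
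(1995), 109--128.
\bibitem{B} A. Beurling, An extension of the Riemann mapping theorem,
Acta Math. 90 (1953), 117--130.
\bibitem{CD} B. F. P. da Costa and J. Duval, Sur les courbes de Brody dans
$P^n(\C)$, arXiv:1204.2344.
\bibitem{E2} A. Eremenko, Brody curves omitting hyperplanes, Ann. Acad. Sci.
Fenn. Math. 35 (2010), 565--570.
\bibitem{E} A. Eremenko, Normal holomorphic maps from $\C^*$ to a projective
space, arXiv:1208.0779.
\bibitem{E3} A. Eremenko, Holomorphic curves with bounds on the spherical
derivative, problem note, 2015,
{\tt www.math.purdue.edu/\~{}eremenko/dvi/dacosta.pdf}.
\bibitem{F} S. Favorov, Sunyer-i-Balaguer's almost elliptic functions and
Yosida's normal functions, arXiv:0802.1487.
\bibitem{H} L. H\"ormander, An introduction to complex analysis in several
variables, 3rd ed., North-Holland, Amsterdam, 1990.
\bibitem{MMO} N. Marco, X. Massaneda and J. Ortega-Cerd\`a, Interpolating and
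sampling sequences for entire functions, Geom. Funct. Anal. 13 (2003),
862--914.
\bibitem{O} A. Ostrowski, \"Uber Folgen analytischer Funktionen und einige
Versch\"arfungen des Picardschen Satzes, Math. Z. 24 (1926), 215--258.
\bibitem{Y} R. S. Yulmukhametov, Approximation of subharmonic functions,
Anal. Math. 11 (1985), 257--282.
\end{thebibliography}
\end{document}
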